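\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{{$\square$}}
\def\CC{{\mathbb C}}
\def\MM{{\mathbb M}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\wt{{\rm wt}\,}
\def\vac{{\bf 1}}
\def\vnat{V^\natural}
\def\cvcch{cvcc\frac 12}
\def\refpp#1{(\ref{#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\begin{center}
Claude. Autonomous unpublished manuscript

\bigskip

{\Large \bf A short proof that the Moonshine vertex operator algebra has a Monster-invariant integral form}
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dong and Griess that the Moonshine VOA has an integral form which is invariant under the Monster and whose rational span contains every conformal vector of central charge $\frac12$. The proof rests on one bound for denominators in degree $0$. The resulting form is also a positive definite integral lattice, and the method applies to lattice type VOAs.
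\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a finite group $G$ acts on a vertex operator algebra (VOA) defined over $\QQ$. Any $G$-stable set of vectors generates a $G$-invariant subring. The obstacle to getting an integral form this way is that infinitely many products land in each degree, so that denominators may be unbounded. Dong and Griess \cite[Theorem 5.9]{DG1} showed that an invariant integral form exists for the Monster $\MM$ acting on the Moonshine VOA $\vnat$. We give a new proof in \refpp{moon}. It also yields their later result \cite{DG2} that the inner products may be taken to be integers.

The argument of \cite{DG1} builds an explicit form in the Leech lattice VOA, passes to $\vnat$ by means of eigenlattices and a 2-local subgroup of $\MM$, and intersects the $\MM$-translates. Carnahan \cite{C} obtains a self-dual form, which is a stronger result, from cyclic orbifolds and descent. We need none of these steps. About $\vnat$ we quote only its rational form, a Virasoro frame and the Miyamoto correspondence \refpp{facts}.

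The closest work is that of Barake, Franc, Mason and Nasserden \cite[Theorem F(i)]{BFMN}. They show that a graded vertex algebra over $\QQ$ with finitely many strong generators of positive degree has an integral form, spanned by iterated products of derivatives of rescaled generators. The idea of rescaling strong generators, which we use, should be credited to them. Their theorem needs no bilinear form. Together with the rational form of \cite{FLM}, $C_2$-cofiniteness of $\vnat$ and an intersection of translates, it too gives an $\MM$-invariant form.

Our simplification is that an invariant bilinear form reduces the problem to degree $0$. We never put products in normal order or exhibit a finite spanning set in each degree. In a product of degree $0$, the leftmost operator automatically kills the vacuum, and the commutator formula bounds the denominator in a few lines \refpp{key}. Integrality of inner products follows, and finite generation is a consequence of that. This reverses \cite[Lemma 2.5]{DG2}, where an integral form with quasi-primary generators is assumed to exist and is then shown to be an integral lattice.

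The bookkeeping tools are standard. Condition \refpp{cofinite} is Li's $C_1$-cofiniteness \cite{L1}, and filtrations by height occur in \cite{GN,L2}. Virasoro frames were used to prove cofiniteness in \cite{DLM}. We prove what we need about these, and no result on integral forms is quoted.

\section{Preliminaries}

Throughout, $V=\bigoplus_{n\ge 0}V_n$ is a complex VOA with $V_0=\CC\vac$ and Virasoro element $\omega$. We write $Y(u,z)=\sum_n u_nz^{-n-1}$ and $L(n)=\omega_{n+1}$. The degree of a homogeneous vector $u$ is $\wt u$, so that $\wt(u_nv)=\wt u+\wt v-n-1$. We have $u_n\vac=0$ for $n\ge 0$, $u_{-1}\vac=u$ and $u_{-2}\vac=L(-1)u$. Two special cases of the Jacobi identity \cite{FLM} are
\begin{align}
[a_m,b_n]&=\sum_{j\ge 0}\binom mj (a_jb)_{m+n-j},\label{comm}\\
(a_mb)_n&=\sum_{j\ge 0}(-1)^j\binom mj\bigl(a_{m-j}b_{n+j}-(-1)^m b_{m+n-j}a_j\bigr).\label{iter}
\end{align}
The coefficients are integers, and only finitely many terms are nonzero on a given vector.

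We assume that $V$ has a symmetric bilinear form which is invariant in the sense of \cite{FHL}, with $(\vac,\vac)=1$. If $a\in V_p$ is quasi-primary, i.e., $L(1)a=0$, invariance says that
\begin{equation}\label{adj}
(a_nu,v)=(-1)^p(u,a_{2p-2-n}v).
\end{equation}
In particular, $L(n)$ is adjoint to $L(-n)$, and distinct $V_n$ are orthogonal.

\begin{de}\label{ivoa}
A {\it rational form} of $V$ is a graded $\QQ$-subspace $U$ which contains $\vac$ and $\omega$, is closed under all products, and satisfies $\CC\otimes_\QQ U=V$.

As in \cite{DG1}, an {\it IVOA} in $V$ is an additive subgroup $R$ which contains $\vac$ and a positive integer multiple of $\omega$, is closed under all products, satisfies $(R,R)\le\QQ$, and for which each $R_n:=R\cap V_n$ is the $\ZZ$-span of a basis of $V_n$. It is {\it lattice-integral} if $(R,R)\le\ZZ$.
\end{de}

\begin{de}\label{cofinite}
We call $V$ {\it $C_1$-cofinite, with bound $d$}, if for every $n>d$ the space $V_n$ is spanned by products $u_{-k}v$, where $k\ge 1$ and $u,v$ are homogeneous of degree less than $n$.
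\end{de}

If this holds and $U$ is a rational form, then those products with $u,v\in U$ span $V_n$ over $\CC$, hence span $U_n$ over $\QQ$.

\section{Integral forms from a bound in degree 0}

\begin{hyp}\label{hyp}
$V$ is $C_1$-cofinite with bound $d$; $U$ is a rational form of $V$ on which the bilinear form is rational valued and positive definite; and $G\le Aut(V)$ is a finite group which stabilizes $U$.
\end{hyp}

\begin{nota}\label{words}
Assume \refpp{hyp}. For $1\le n\le d$, choose a basis of the space of quasi-primary vectors in $U_n$. Let $A$ be the union of the $G$-orbits of these vectors. It is a finite set of quasi-primary vectors of positive degree.

A {\it word} is an expression
$$a^1_{n_1}\cdots a^k_{n_k}\vac \qquad (k\ge 0,\ a^i\in A,\ n_i\in\ZZ).$$
Its {\it height} is $\wt a^1+\cdots+\wt a^k$. Let $F_h$ be the $\ZZ$-span of the words of height at most $h$. Thus $F_0=\ZZ\vac$, and each $F_h$ is a $G$-invariant subgroup of $U$.
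\end{nota}

\begin{lem}\label{filt}
(i) If $u\in F_h$ and $v\in F_{h'}$, then $u_nv\in F_{h+h'}$ for all $n\in \ZZ$.

(ii) $U_n\le\QQ F_n$ for all $n\ge 0$.
\end{lem}

\pf (i) We may take $u$ to be a word, and we use induction on its length. The case $u=\vac$ is trivial. Otherwise $u=a_mb$ with $a\in A$ and $b$ a shorter word, and \eqref{iter} gives the result.

(ii) We use induction on $n$, starting from $U_0=\QQ\vac$. Consider a product $u_{-k}v$ of degree $n$, where $k\ge1$ and $u,v\in U$ have degree less than $n$. Since $\wt u+\wt v=n+1-k\le n$, it lies in $\QQ F_n$, by induction and (i). This settles the case $n>d$. It also shows that $L(-1)U_{n-1}\le \QQ F_n$, because $L(-1)u=u_{-2}\vac$.

Now let $1\le n\le d$. The orthogonal complement of $L(-1)U_{n-1}$ in the positive definite space $U_n$ is the space of quasi-primary vectors. This is spanned by elements $a=a_{-1}\vac$ of $A\cap U_n$, which lie in $F_n$. \eop

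\medskip

For $a,b\in A$ and $j\ge 0$, the vector $a_jb$ has degree at most $\wt a+\wt b-1$, and only finitely many of these vectors are nonzero. By \refpp{filt}(ii), we may fix an integer $N>0$ such that
\begin{equation}\label{N}
N\,a_jb\in F_{\wt a+\wt b-1}\qquad\text{for all }a,b\in A\text{ and }j\ge 0.
\end{equation}

\begin{prop}\label{key}
$N^h(\vac,F_h)\le\ZZ$ for all $h\ge 0$.
\end{prop}

\pf We use induction on $h$. Since $(\vac,\vac)=1$ and $\vac$ is orthogonal to all positive degrees, we need only consider a nonzero word
$$w=a_mx,\qquad a\in A,\quad x=b^1_{n_1}\cdots b^k_{n_k}\vac,$$
of degree $0$ and height at most $h$. Then $m=\wt a+\wt x-1\ge 0$, so $a_m\vac=0$. By \eqref{comm},
$$w=\sum_{i=1}^k\sum_{j\ge 0}\binom mj\, b^1_{n_1}\cdots b^{i-1}_{n_{i-1}}\,(a_jb^i)_{m+n_i-j}\,b^{i+1}_{n_{i+1}}\cdots b^k_{n_k}\vac .$$
Now \eqref{N} and \refpp{filt}(i) give $Nw\in F_{h-1}$, whence $N^h(\vac,w)\in N^{h-1}(\vac,F_{h-1})\le\ZZ$. \eop

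\begin{thm}\label{main}
Assume \refpp{hyp}. Then $R:=\sum_{h\ge 0}N^hF_h$ is a $G$-invariant, positive definite, lattice-integral IVOA whose rational span is $U$.
\end{thm}

\pf The group $R$ is $G$-invariant and contains $\vac$. By \refpp{filt}, it is closed under all products and $\QQ R=U$. In particular, it is positive definite and contains a positive integer multiple of $\omega$.

Let $u,v$ be words of heights $h,h'$. Moving the operators of $u$ across the form by \eqref{adj}, we get $(u,v)=\pm(\vac,w)$ for a word $w$ of height $h+h'$. So \refpp{key} implies that $(R,R)\le\ZZ$.

Finally, $R_n$ contains a basis of $U_n$. If $K$ is the $\ZZ$-span of this basis and $K^*$ is its dual lattice in $U_n$, then $K\le R_n\le K^*$. Therefore $R_n$ is the $\ZZ$-span of a basis of $U_n$. \eop

\subsection{An application to lattice type VOAs}

This subsection is not needed for the Moonshine VOA.

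\begin{nota}\label{lat}
Let $L$ be a positive definite even lattice. We recall some standard structures on $V_L$ \cite{B,FLM}. The vectors $\alpha_1(-n_1)\cdots\alpha_k(-n_k)e^\beta$, with $\alpha_i,\beta\in L$ and $n_i\ge1$, span a rational form $W$. It is stabilized by the finite group $\widetilde{O(L)}$ of lifted isometries which permute the $\pm e^\beta$. The standard lift $\theta$ of $-1$ is central in this group, and the form $(u,\theta v)$ is rational valued and positive definite on $W$. Superscripts $\pm$ denote eigenspaces of $\theta$.
\end{nota}

\begin{thm}\label{lattice}
Each of $V_L$ and $V_L^+$ has a positive definite, lattice-integral IVOA which is invariant under $\widetilde{O(L)}$.
\end{thm}

\pf The rational form $U:=W^+\oplus\sqrt{-1}\,W^-$ is positive definite and is stabilized by $\widetilde{O(L)}$. We check \refpp{cofinite}. A spanning vector in \refpp{lat} with $k\ge 1$ and degree greater than $1$ is visibly a product of the required kind. Fix a basis $\{\gamma_i\}$ of $L$. For all but finitely many $\beta\in L$, some $\gamma\in\{\pm\gamma_i\}$ satisfies $\gamma\ne\beta$ and $s:=(\gamma,\beta-\gamma)\ge 0$. Then $e^\beta=\pm(e^\gamma)_{-s-1}e^{\beta-\gamma}$ is also such a product. So \refpp{main} gives an IVOA $R$ in $V_L$. For $V_L^+$, take $R^+$, which contains $(1+\theta)R$. \eop

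\medskip

For the Leech lattice $\Lambda$, the group $\widetilde{O(\Lambda)}$ induces all of $Aut(V_\Lambda^+)$ \cite{S}, so this IVOA of $V_\Lambda^+$ is invariant under every automorphism.

\section{About Virasoro frames and $\cvcch$}

\begin{nota}\label{ising}
As in \cite{DG1}, we write $\cvcch$ for a conformal vector $e\in V_2$ of central charge $\frac12$ in the sense of Miyamoto's theory, so that $e$ generates the simple Virasoro VOA $L(\frac12,0)$. Under the operators $e_{n+1}$, $V$ is a direct sum of irreducible Virasoro modules $L(\frac12,h)$ with $h\in\{0,\frac12,\frac1{16}\}$ \cite{DMZ,M}. So $e_1$ is diagonalizable, with rational eigenvalues.

The Miyamoto automorphism $t(e)$ acts as $-1$ on the eigenspaces of $e_1$ with eigenvalue in $\frac1{16}+\ZZ$, and as $1$ on the others \cite{M}. A {\it Virasoro frame} is a set $e^1,\dots,e^r$ of $\cvcch$ whose Virasoro algebras commute and whose sum is $\omega$ \cite{DGH}.
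\end{nota}

\begin{lem}\label{frame}
If $V$ has a Virasoro frame $e^1,\dots,e^r$, then $V$ is $C_1$-cofinite with bound $2r$.
\end{lem}

\pf Let $n>2r$. The space $V_n$ is spanned by common eigenvectors $v$ of $e^1_1,\dots,e^r_1$. The $r$ eigenvalues of such a $v$ add up to $n$, so the eigenvalue of some $e^i_1$ exceeds $\frac32$. By \refpp{vir}, $v\in\sum_{k\ge 1}e^i_{-k}V_{n-k-1}$. Since $\wt e^i=2<n$, this is what \refpp{cofinite} requires. \eop

\subsection{Applications}

\begin{thm}\label{ee8}
Let $EE_8:=\sqrt2E_8$. Then $V_{EE_8}^+$ has a positive definite, lattice-integral IVOA which is invariant under $Aut(V_{EE_8}^+)\cong O^+(10,2)$.
\end{thm}

\pf Take $U:=W^+$ \refpp{lat}. By \cite{G}, the automorphism group is generated by involutions attached to $\cvcch$ $e$ which lie in $U$, and each involution acts by a sign on every eigenspace of $e_1$. These eigenspaces are defined over $\QQ$, so the group stabilizes $U$. Eight pairwise orthogonal vectors of norm $4$ in $EE_8$ give a Virasoro frame \cite{DMZ}. Now use \refpp{frame} and \refpp{main}. \eop

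\begin{rem}\label{facts}
We quote the following facts about $\vnat$.

(a) $\vnat$ is nonnegatively graded with $\vnat_0=\CC\vac$, and $Aut(\vnat)=\MM$. It has an $\MM$-invariant rational form $U$ on which the invariant bilinear form is rational valued and positive definite \cite[Chapter 12]{FLM}.

(b) $\vnat$ has a Virasoro frame, with $r=48$ \cite{DMZ}.

(c) The map $e\mapsto t(e)$ is a bijection from the set of $\cvcch$ in $\vnat$ to the class $2A$ of $\MM$ \cite{M,H}; see also \cite[Theorem 5.1]{HLY}. We use only its injectivity.
\end{rem}

\begin{thm}\label{moon}
The Moonshine VOA $\vnat$ has an $\MM$-invariant IVOA $R$ such that $\QQ R$ contains every $\cvcch$ of $\vnat$. Moreover, $R$ is positive definite and lattice-integral.
\end{thm}

\pf By \refpp{facts}(a), (b) and \refpp{frame}, Hypothesis \ref{hyp} holds with $G=\MM$. So \refpp{main} gives an invariant, positive definite, lattice-integral IVOA $R$ with $\QQ R=U$.

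It remains to show that each $\cvcch$ $e$ lies in $U$. Let a field automorphism $\sigma$ of $\CC$ act on the first factor of $\vnat=\CC\otimes_\QQ U$. This action preserves all products and commutes with $\MM$. Hence $\sigma e$ is a $\cvcch$, and for $\lambda\in\QQ$, $\sigma$ maps the $\lambda$-eigenspace of $e_1$ onto that of $(\sigma e)_1$. Therefore
$$t(\sigma e)=\sigma\,t(e)\,\sigma^{-1}=t(e),$$
and $\sigma e=e$ by \refpp{facts}(c). Since the fixed field of $Aut(\CC)$ is $\QQ$, we have $e\in U$. \eop

\section{Final Remarks}

\subsection{About indefinite forms}

\begin{rem}
Theorem \ref{main} remains true with ``nondegenerate'' in place of ``positive definite'' in both hypothesis and conclusion. Beyond nondegeneracy, we used only that $U_n$ is the sum of $L(-1)U_{n-1}$ and the space of quasi-primary vectors.

For $n=1$, this holds because $(L(1)u,\vac)=(u,L(-1)\vac)=0$. For $n\ge2$, it holds if $L(1)L(-1)$ is invertible on $U_{n-1}$. On $V_m$ we have $L(1)L(-1)=2m+L(-1)L(1)$, and each nonzero eigenvalue of $L(-1)L(1)$ on $V_m$ is an eigenvalue of $L(1)L(-1)$ on $V_{m-1}$. By induction, the eigenvalues of $L(1)L(-1)$ on $V_m$ are integers which are at least $2m$, and invertibility follows. So the method covers every finite subgroup of $Aut(V_L)$ which stabilizes $W$ \refpp{lat}.
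\end{rem}

\subsection{About the size of the form}

\begin{rem}
We do not compute $N$ or the determinants of the lattices $R_n$. In particular, the method does not recover the explicit basis of the standard form of $V_L$ \cite{B,DG1}, or the self-duality proved in \cite{C}.
\end{rem}

\appendix

\section{Appendix: about Virasoro modules of central charge $\frac12$}

In this appendix, $L(n)$ denotes the Virasoro operators on the module at hand. In \refpp{frame}, they are the operators $e^i_{n+1}$.

\begin{lem}\label{vir}
Let $M=L(\frac12,h)$, where $h\in\{0,\frac12,\frac1{16}\}$. Every eigenvector of $L(0)$ with eigenvalue greater than $\frac32$ lies in $M':=\sum_{k\ge 2}L(-k)M$.
\end{lem}

\pf Let $x$ be a highest weight vector. By irreducibility, a homogeneous vector of degree greater than $h$ which is killed by $L(1)$ and $L(2)$ is zero. For $h=0$, this gives $L(-1)x=0$. For $h=\frac12$ or $\frac1{16}$, put $\kappa:=\frac43$ or $\frac34$, respectively, and $y:=L(-1)^2x-\kappa L(-2)x$. Then
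$$L(1)y=(4h+2-3\kappa)L(-1)x=0,\qquad L(2)y=\bigl(6h-\kappa(4h+\tfrac14)\bigr)x=0,$$
so $y=0$. In all three cases, $L(-1)^2x\in M'$.

The subspace $M'$ is graded, and it is stable under $L(-1)$ because $[L(-1),L(-k)]=(k-1)L(-k-1)$. By the Poincar\'e--Birkhoff--Witt theorem, $M/M'$ is spanned by the images of the $L(-1)^jx$, hence by those of $x$ and $L(-1)x$. Their degrees are at most $h+1\le\frac32$. \eop

\end{document}
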